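# Exact narrowing of the Kondo insulator gap in a disordered optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kondo lattice model with a bounded random potential at strong exchange coupling $J\gg t$, in any dimension $d$ and without a mean-field approximation. Let $2m$ be the exact charge gap of the clean lattice, $\Delta$ the disorder bound, and $|\mu|<m$ the chemical potential. We prove that the energy needed to change the number of atoms tends to $\max(m-|\mu|-\Delta,0)$ outside a triangle of side $O(t)$ at the tip of the insulating lobe. Inside the triangle we prove the same formula up to $O(t^2/J)$, so the gap closes at $\Delta=3J/4-dt+O(t^2/J)$. Away from the tip, the density leaves the Kondo plateau as a Lifshitz tail with exponent $d/2$.

## 1 Introduction

For noninteracting particles, the fate of a gap in a bounded random potential is elementary. A potential bounded by $\Delta$ moves no level by more than $\Delta$, and rare regions where it is nearly constant attain this shift. With interactions the first statement is lost, because the norm of the potential grows with the volume.

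The rule has nevertheless been the working criterion for disordered lattice gases since Fisher *et al.* [1]: a Mott insulator should survive exactly until $\Delta$ reaches the smaller of its clean particle and hole gaps. Strong-coupling expansions support it [2]. The theorem of inclusions attributes the transition to rare regions that imitate a regular potential [3,4], but does not prove that the uniform potential is the most harmful one. On the rigorous side, stability theorems show that some gap survives weak hopping [5–7]. World-line methods give explicit lower bounds for hard-core bosons [8] and, very recently, for the Hubbard model [9]. These results do not identify the disordered gap in terms of the exact clean one.

The same question arises for heavy fermions. The Kondo lattice model (KLM) [10] has been proposed for alkaline-earth atoms, with mobile $g$ atoms coupled to localized $e$ spins [11]. Jiang *et al.* [12] added disorder and applied hybridization mean-field theory. They found that the insulator becomes compressible at $\Delta=\Delta_H/2-|\mu|$ and that the gap closes at $\Delta_H/2$. Here $\Delta_H$ is the mean-field gap, which they note is about half the strong-coupling value. Their approximation averages over spatially uniform shifts, so it cannot test inhomogeneous potentials. The related periodic Anderson model with disorder has since been studied numerically [13].

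In this article the criterion is proved for the full KLM at strong coupling, with the exact clean gap, except near the tip of the lobe. The main step bounds the interacting Hamiltonian above and below by an Anderson model of hard-core doublons. Near the tip, where tunneling is resonant, a refinement of the world-line method gives the criterion up to $O(t^2/J)$. We know of no earlier proof of the exact criterion for an interacting Mott or Kondo insulator with nonzero hopping.

## 2 The model and its double-well limit

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge4$ even. Each site carries one $e$ spin and has charge $q_x=n_{xg}-1$. For $t,J>0$,

$$H(v)=h(v)+\sum_bT_b,\qquad h(v)=\sum_x\Big[J\big(\vec S_{xg}\cdot\vec S_{xe}+\tfrac34\big)+v_xq_x\Big],\tag{1}$$

where $T_b=-t\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.})$ moves $g$ atoms along the bond $b=xy$. The potential is $v_x=\epsilon_x-\mu$. *Box disorder* means that the $\epsilon_x$ are independent and uniform on $[-\Delta,\Delta]$.

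Put $a=3J/4$. A site has eight states:

- a singlet of energy $0$;
- three triplets of energy $J$;
- two doublons of energy $a+v_x$;
- two holons of energy $a-v_x$.

The all-singlet state is $\Omega$. The particle-hole map $c_{x\uparrow}\to(-1)^xc^\dagger_{x\downarrow}$, $c_{x\downarrow}\to-(-1)^xc^\dagger_{x\uparrow}$ sends $H(v)$ to $H(-v)$ and reverses $Q=\sum_xq_x$.

Let $E_\epsilon(Q)$ be the lowest eigenvalue of $H(\epsilon)$ at charge $Q$. The clean charge gap is $2m_L$, where $m_L=E_0(1)-E_0(0)$. Let $g$ be the difference between the two smallest of the numbers $E_\epsilon(Q)-\mu Q$. It is the cost of changing the number of atoms. Constants $C,c>0$ depend only on $d$ and on their subscripts.

**Theorem.** *For each $d$ there is $K$ such that, for $a\ge Kt$, the numbers $m_L$ converge to $m=a-dt+O(t^2/J)$ and the following hold.*

*(a) If $\Delta\le a-Kt$, every potential with $|\epsilon_x|\le\Delta$ satisfies*

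$$E_\epsilon(Q)-E_\epsilon(0)\ge(m_L-\Delta)|Q|\quad\text{for all }Q.\tag{2}$$

*(b) There is $m_*\ge m-Ct^2/J$ such that (2) holds with $m_*$ in place of $m_L$ for every $\Delta<m_*$.*

*(c) For box disorder with any $\Delta>0$, $|\mu|<m$ and $\theta>0$, the probability that $g\le\max(m-|\mu|-\Delta,0)+\theta$ tends to one as $L\to\infty$.*

*(d) For box disorder with $0<\Delta\le a-Kt$, let $\bar n(\mu)$ be any limit point, as $L\to\infty$, of the averaged ground-state density. Then $\bar n=1$ for $|\mu|<m-\Delta$, and*

$$\lim_{\delta\downarrow0}\frac{\ln\big|\ln\big(\bar n(m-\Delta+\delta)-1\big)\big|}{\ln\delta}=-\frac d2 .$$

For $|\mu|<m$, parts (a) and (c) give

$$g\to\max(m-|\mu|-\Delta,\,0)\quad\text{in probability}\tag{3}$$

outside the triangle $a-Kt<\Delta<m-|\mu|$. Inside it, (b) and (c) give (3) with an error of at most $Ct^2/J$. In particular, the critical disorder is exactly $m-|\mu|$ for $Kt\le|\mu|<m$.

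A double well with potentials $\pm\Delta$ shows why the tip needs separate treatment. Tunneling couples two singlets, with amplitude $t/\sqrt2$, to a doublon-holon pair of energy $2(a-\Delta)$. This is the dipole resonance of Ref. [12]. For $\Delta\le a-Kt$ the pair is virtual. At $\Delta=m$ its energy is about $2dt$, and the mixing remains of order one however large $J$ is.

## 3 Quasi-adiabatic theory of the gap

Fix $\Delta\le a-Kt$, and put $\gamma=a-\Delta$ and $\eta=t/\gamma\le1/K$. We use exact quasi-adiabatic continuation [14], with the local decomposition and continuity argument of Refs. [6,7]. The additional steps are to control the dependence on the potential and to keep the bottom of the doublon band exact.

Choose a smooth even function $0\le\varphi\le1$ that equals one on $[-\frac14,\frac14]$ and is supported in $(-\frac12,\frac12)$. For $Y\subset\Lambda$, let $H^Y_s=h^Y+sT^Y$ contain the sites and bonds inside $Y$. In its eigenbasis, with $\omega=E_j-E_k$, define

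$$\mathcal F_s(A)_{jk}=\varphi(\omega/\gamma)A_{jk},\qquad \mathcal G_s(A)_{jk}=-\frac{1-\varphi(\omega/\gamma)}{\omega}A_{jk}.$$

Both $\mathcal F_s(A)$ and $\gamma\mathcal G_s(A)$ have the form $\int f(u)e^{iH^Y_su/\gamma}Ae^{-iH^Y_su/\gamma}du$. In each case $f$ is a fixed bounded function that decays faster than any power.

Let the unitary $U_s$ solve $\partial_sU_s=\mathcal G_s(T^Y)U_s$ with $U_0=1$, and write $U=U_1$. Since $A+[H_s^Y,\mathcal G_s(A)]=\mathcal F_s(A)$,

$$U^\dagger H^YU=h^Y+\sum_{b\subset Y}\Phi_b^Y,\qquad \Phi_b^Y=\int_0^1U_s^\dagger\mathcal F_s(T_b)U_s\,ds.\tag{4}$$

These operators conserve charge, are spin-rotation invariant, and are real in the occupation basis.

Let $X_r=X_r(b)$ be the set of sites within sup-distance $r$ of $b$. Let $R_b=\mathcal F_0(T_b)$, which acts on $b$ alone. Then $\Phi_b^Y=R_b+\sum_{r\ge0}\Phi_{b,r}$, where

$$\Phi_{b,0}=\Phi^b_b-R_b,\qquad \Phi_{b,r}=\Phi_b^{Y\cap X_r}-\Phi_b^{Y\cap X_{r-1}}\quad(r\ge1).$$

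**Lemma 1.** *For every $p$, every $Y$, every real potential $v$ and every constant $v_0$,*

$$\|\Phi_{b,r}(v)\|\le\frac{C_p\eta t}{(1+r)^{p}},\qquad \|\Phi_{b,r}(v)-\Phi_{b,r}(0)\|\le\frac{C_p\eta}{(1+r)^{p}}\min\Big(t,\max_{x\in X_r}|v_x-v_0|\Big).$$

*Proof.* We use a standard consequence of the Lieb–Robinson bound for lattice fermions [7]. Suppose a possibly time-dependent Hamiltonian consists of arbitrary even on-site terms and of even terms $\Psi_Z$ with $\sum_{Z\ni x,y}\|\Psi_Z\|\le\nu F(|x-y|)$. Here $F(r)=e^{-\alpha r}(1+r)^{-p}$, with $\alpha\ge0$ and $p>d$. Let $A$ be supported in $X\subset X'$. Deleting the terms not contained in $X'$ changes the evolution of $A$ over a time $\tau$ by at most

$$C_F\|A\|\,\nu|\tau|e^{C_F\nu|\tau|}\sum_{x\in X,\;y\notin X'}F(|x-y|).\tag{5}$$

Take $H_s^Y$, $A=T_b$, $X'=X_\rho$, $\alpha=1$ and $\tau=u/\gamma$. Then (5) is at most $Ct\eta|u|e^{C\eta|u|-\rho}$. Use this when $C\eta|u|\le(1+\rho)/2$, and use the decay of $f$ otherwise. It follows that replacing $Y$ by $Y\cap X_\rho$ changes $\mathcal F_s(T_b)$ and $\gamma\mathcal G_s(T_b)$ by at most $C_p\eta t(1+\rho)^{-p}$.

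Telescoping in $\rho$ writes $\mathcal G_s(T^Y)$ as a sum of terms on the sets $X_\rho(b')$, with norms at most $C_p\eta(1+\rho)^{-p}$. Thus (5) applies to the flow $U_s$, with $\alpha=0$ and $\nu=C_p\eta$.

For $r\ge4$, replace $\mathcal F_s(T_b)$ in both parts of $\Phi_{b,r}$ by its version for $Y\cap X_{\lfloor r/2\rfloor}$. The two flows have the same terms inside $X_{r-1}$. Applying (5) to each, with $X'=X_{r-1}$, proves the first estimate, because $p$ is arbitrary. For $r\le3$, Duhamel's formula puts both parts within $C\eta t$ of $R_b$.

For the second estimate, note that $\Phi_{b,r}$ depends only on $v|_{X_r}$. By charge conservation it is unchanged by a constant shift of $v$. Let $\xi=\max_{X_r}|v_x-v_0|>0$ and $A(\lambda)=\Phi_{b,r}(\lambda(v-v_0)/\xi)$.

Each $\lambda$-derivative of $e^{iH_su/\gamma}$ costs a factor of at most $|X_r||u|/\gamma$. Hence $\|\partial_\lambda^kU_s\|\le C(|X_r|^2/\gamma)^k$ for $k=1,2$, and $\|A''\|\le Ct|X_r|^4/\gamma^2$. Taylor's formula gives, for any $z>0$,

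$$\|A'\|\le\frac2z\sup\|A\|+\frac z2\sup\|A''\|.$$

The first estimate holds for all real $\lambda$. Taking $z=t(1+r)^{-p/2}$ therefore gives $\|A'\|\le C_p\eta(1+r)^{4d-p/2}$. Integrate from $0$ to $\xi$ if $\xi\le t$, and use the first estimate otherwise. ∎

Let $N_X$ count the nonsinglet sites in $X$. A *one-doublon state* has one doublon and singlets elsewhere.

**Lemma 2.** *Let $K$ be large and $|v_x|\le\Delta$. Then $\Omega$ is an eigenvector of every $\Phi_{b,r}(v)$, and*

$$\pm\big(U^\dagger H^YU-E^Y-h^Y\big)\le CtN_Y,\tag{6}$$

*where $E^Y$ is the ground-state energy. Every $\Phi_{b,r}(0)$ also preserves the space of one-doublon states.*

*Proof.* At $s=0$ we have $h^Y\ge\gamma N_Y$. Let $s_*\le1$ be maximal such that, for all $Y$ and all $s\le s_*$, the operator $H^Y_s$ has a unique ground state and a gap of at least $\gamma/2$.

For $s\le s_*$, the ground-state projection $P_s$ commutes with $\mathcal F_s(T_b)$. First-order perturbation theory gives $\partial_sP_s=[\mathcal G_s(T^Y),P_s]$, so $P_s=U_sP_0U_s^\dagger$. Thus $\Omega$ is an eigenvector of the integrand in (4), for every region.

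Subtract from each local term its eigenvalue on $\Omega$. A Hermitian operator on $X$ that annihilates $\Omega$ is bounded by its norm times $N_X$. Stopping the flow at $s$ amounts to replacing $t$ by $st$, so Lemma 1 gives (6) for $s\le s_*$. The gap at $s_*$ is then at least $\gamma-Ct>\gamma/2$. Continuity forces $s_*=1$.

Now take $v=0$ and $Q=1$. The $2|Y|$ one-doublon states have $h^Y=a$ and $N_Y=1$. All other basis states have $N_Y\ge2$ and $h^Y\ge aN_Y$. By (6) and the min-max principle, the lowest $2|Y|$ levels are separated from the rest of this sector by at least $a-3Ct\ge\gamma/2$, for every $s$. The argument for $P_s$ therefore applies to the projection onto this band. ∎

From now on $Y=\Lambda$, and each $\Phi_{b,r}$ is shifted to annihilate $\Omega$. This at most doubles the bounds of Lemma 1.

Let $P^s_x$ and $D_x$ project onto the singlet and the doublons at $x$, and let $M_X$ count the holons and triplets in $X$. The operator $\tilde c^\dagger_{x\sigma}=\sqrt2\,c^\dagger_{x\sigma}P^s_x$ turns a singlet into a normalized doublon. Define

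$$I_b=\sum_\sigma(\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+\text{h.c.}),\qquad \mathcal K_b=D_x+D_y-I_b,\qquad \mathcal K_X=\sum_{b\subset X}\mathcal K_b .$$

Then $0\le\mathcal K_b\le2(D_x+D_y)$. For fixed holons and triplets, $\mathcal K_X$ is the lattice kinetic energy $-\nabla^2$ of spin-½ fermions. It is compressed to states in which the fermions avoid those sites and each other.

Let $\Pi_X$ project onto the orthogonal complement of $\Omega$ in $X$. Let $\Pi'_X$ project onto the complement of $\Omega$ and the two uniform states $\sum_{x\in X}\tilde c^\dagger_{x\sigma}\Omega$.

**Lemma 3.** *For connected $X$ and any $x\in X$,*

$$\Pi'_X\le|X|^2\mathcal K_X+M_X,\qquad \Pi_X\le2|X|^2\mathcal K_X+2|X|D_x+M_X.$$

*Proof.* All these operators conserve $M_X$ and the doublon number, so we may assume $M_X=0$. For any function $\phi$ on $X$, Cauchy–Schwarz along paths gives

$$\sum_{y\in X}|\phi(y)-\phi(x)|^2\le|X|^2\sum_{yy'\subset X}|\phi(y)-\phi(y')|^2 .$$

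This proves both claims for one doublon. With two or more, apply it to the first coordinate of the wave function, taking $x$ to be the position of the second doublon. The wave function vanishes there, so $|X|^2\mathcal K_X\ge1$. ∎

Now put $w_x=\epsilon_x+\Delta\in[0,2\Delta]$, drop the subscript $\Lambda$, and define

$$\mathcal H=U^\dagger H(\epsilon)U-E_\epsilon(0)-(m_L-\Delta)Q,\qquad \mathcal B=t\mathcal K+\sum_xw_xD_x .$$

The operator $\mathcal B\ge0$ is an Anderson model of hard-core doublons.

**Proposition.** *For large $K$,*

$$\tfrac18(\mathcal B+\gamma M)\le\mathcal H\le C(\mathcal B+JM).\tag{7}$$

*Proof.* We first prove (7) with a number $\hat m$ in place of $m_L$, and then identify it. By (4),

$$\mathcal H=h(w-\hat m)+\sum_bR_b+\sum_{b,r}\Phi_{b,r}(0)+\sum_{b,r}\big[\Phi_{b,r}(\epsilon)-\Phi_{b,r}(0)\big].$$

We use Lemma 1 with $p=5d+2$. Each site lies in at most $C(1+r)^d$ of the sets $X_r(b)$.

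*Clean terms.* Let $A=\Phi_{b,r}(0)$ and $X=X_r(b)$. By Lemma 2, spin symmetry and reality, $A$ acts on one-doublon states as a real symmetric matrix $A_{xy}$, independent of spin. Put $A_x=\sum_yA_{xy}$.

The Hermitian operator $A-\sum_xA_xD_x$ annihilates $\Omega$ and both uniform states. It therefore lies between $\pm2|X|^2\|A\|\Pi'_X$. Lemmas 1 and 3 and translation invariance give

$$\pm\Big(\sum_{b,r}\Phi_{b,r}(0)-\zeta_L\sum_xD_x\Big)\le C\eta t(\mathcal K+M),\qquad|\zeta_L|\le C\eta t,\tag{8}$$

where $\zeta_L$ is the sum of $A_x$ over all terms. Set $\hat m=a-dt+\zeta_L$.

*Disorder corrections.* Each difference $\Phi_{b,r}(\epsilon)-\Phi_{b,r}(0)$ annihilates $\Omega$, so it is bounded by its norm times $\Pi_X$. Apply Lemma 1 with $v_0=-\Delta$, and let $x$ maximize $w$ on $X$. Lemma 3 gives

$$\min(t,w_x)\Pi_X\le2|X|^2(t\mathcal K_X+w_xD_x+tM_X).$$

The sum of the differences thus lies between $\pm C\eta(\mathcal B+tM)$.

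*First-order terms.* Write $R_b=-\frac t2\varphi_bI_b+R'_b$, with $\varphi_b=\varphi((w_x-w_y)/\gamma)$. The remainder $R_b'$ annihilates three kinds of state:

- two doublons, on which $T_b$ vanishes;
- two singlets, since creating a pair costs at least $2\gamma$;
- a doublon at $x$ next to a singlet, if $w_x<\gamma/2$, since leaving a triplet behind costs $J+w_y-w_x>\gamma/2$.

Hence $\pm\sum_bR_b'\le CtM+C\eta\sum_xw_xD_x$.

*On-site terms.* A triplet costs $J\ge\gamma$. A holon costs $a+\hat m-w_x\ge2\gamma-Ct$. Both cost at most $2J$. Including $\zeta_L$ from (8), a doublon costs $dt+w_x$. Distribute the term $dt$ over the $2d$ adjacent bonds. Each bond then carries

$$\tfrac t2(D_x+D_y-\varphi_bI_b)=\tfrac t2\big[\varphi_b\mathcal K_b+(1-\varphi_b)(D_x+D_y)\big]\ge\tfrac t4\mathcal K_b .$$

Adding the estimates gives the lower bound in (7) for small $\eta$.

For the upper bound, only $(1-\varphi_b)(D_x+D_y)$ remains. If $\varphi_b<1$, one end of the bond, say $x$, has $w_x\ge\gamma/4$. Lemma 3 then gives $t(D_x+D_y)\le2t\Pi_b\le C(t\mathcal K_b+w_xD_x+tM_b)$.

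*Identification of $\hat m$.* Take $\epsilon\equiv-\Delta$, so that $\mathcal H=U^\dagger H(0)U-E_0(0)-\hat mQ$. This operator is nonnegative. By the upper bound, its expectation vanishes in a uniform one-doublon state. Hence $\hat m=m_L$. ∎

Since $\mathcal H\ge0$, inequality (2) holds for $Q>0$. Particle-hole symmetry gives $Q<0$, which proves (a).

The terms contributing to $\zeta_L$ with $2r+2<L$ do not depend on $L$, so $m_L$ converges by Lemma 1. Choosing $\gamma=a$ in (8) gives $m=a-dt+O(t^2/J)$, in agreement with the strong-coupling expansion [10].

## 4 Incorporating resonant tunneling with world lines

We follow Aizenman *et al.* [8] and Grover [9] in expressing the charge through winding loops. The use of Hölder's inequality to sum over the other fermions is Grover's. His norm estimate assigns amplitude $t$ to a doublon hop, whereas the amplitude between Kondo singlets is $t/2$. To recover this factor in an arbitrary potential, we also follow the high-energy excitations attached to the loop.

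We shall find $W=dt+O(t^2/J)$ such that the thermal state of $H(v)$ obeys

$$\langle|Q|\rangle_\beta\le C|\Lambda|e^{-\lambda\beta}\qquad\text{if }0<\lambda\le a/2\text{ and }\max_x|v_x|+\lambda\le a-W.\tag{9}$$

**Histories.** Expand each $T_b$ in the on-site eigenbasis. A *vertex* is one term of this expansion: a coefficient times an operator of norm one that prescribes the states of both sites before and after the hop. The absolute coefficients of the vertices touching a site sum to at most $C_0t$, with $C_0=C_0(d)$.

The Dyson series of $\operatorname{Tr}e^{-\beta H}$ is an absolutely convergent sum over histories on the time circle of length $\beta$. Vertices cut the time line of each site into *legs* of constant state.

Orient doublon legs forward in time and holon legs backward. Each vertex has two neutral legs, one incoming charged leg and one outgoing charged leg. The charged legs therefore form oriented loops. A loop of winding number zero has total charge zero at time $0$. Thus

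$$|Q|=\operatorname{sgn}(Q)\sum_xq_x(0)\,\mathbf 1[\text{the loop through }(x,0)\text{ winds in time}].\tag{10}$$

At site $x$, call the doublons *slow* if $v_x\le0$, and the holons slow otherwise. Call the other charged states and the triplets *fast*. Fast legs have energy at least $a$, and slow legs have energy at least $W+\lambda$. A *cluster* is a connected component of vertices and fast legs.

**Exploration.** Start at $(x,0)$. If this point is on a fast leg, reveal its cluster. Follow the loop until it closes, revealing each slow leg traversed. On reaching an unrevealed vertex, reveal its whole cluster.

Call the revealed set $\Gamma$. A history produces $\Gamma$ exactly when it contains $\Gamma$ and no other vertex interrupts the legs of $\Gamma$.

Factor out the coefficients and Boltzmann factors of $\Gamma$, and sum over these histories. The result is the trace of a product of $\operatorname{sgn}Q$, operators of norm one, and factors $P_je^{-\tau_jH^{\Lambda\setminus S_j}}$. Here $P_j$ fixes the states on the sites $S_j$ occupied by $\Gamma$ during the $j$th time interval, and $\sum_j\tau_j=\beta$.

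Hölder's inequality, with exponents $\beta/\tau_j$, bounds the absolute value of this trace by $\prod_jZ(\Lambda\setminus S_j)^{\tau_j/\beta}$, where $Z$ denotes the partition function. The operator $H^{\Lambda\setminus S}$ is the compression of $H$ to states with singlets on $S$. Hence $Z(\Lambda\setminus S)\le Z(\Lambda)$.

A winding loop has length at least $\beta$, so (10) gives

$$\langle|Q|\rangle_\beta\le e^{-\lambda\beta}\sum_x\int d\Gamma\prod_{\text{vertices}}|\text{coefficient}|\prod_{\text{revealed legs}}e^{-(\text{energy}-\lambda)\,\text{length}}.\tag{11}$$

The integral includes the sums over discrete labels. We bound it in the order of exploration, uniformly in what has already been revealed.

**Fast legs.** Put $\rho=4C_0t/a$, and take $K$ large enough that $(1+\rho)^3\le2$. Follow a fast leg from one known end. It ends either at the first revealed point on its site, with weight at most one, or at a new vertex.

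We claim that the second alternative, including all further exploration of fast legs from that vertex, has total weight at most $\rho$. A new vertex has three other legs. Induction on the maximal depth of the exploration bounds the weight by

$$\int_0^\infty e^{-a\tau/2}d\tau\;C_0t\,(1+\rho)^3\le\rho,$$

which proves the claim.

**New clusters.** Suppose a slow leg ends at a new vertex at a given time.

If this vertex has no fast leg, both its neutral legs are singlets. The incoming state then fixes the spin of the hopping atom, and exactly one outgoing state is slow on each neighboring site. The coefficient has modulus $t/2$, so these vertices contribute $dt$ in total.

Otherwise, the first fast leg explored must end at another new vertex. It cannot end in an earlier cluster, because that cluster is complete. It cannot return to its own vertex, because its site is neutral on one side of that vertex and charged on the other. The total weight of the new cluster is therefore at most

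$$W:=dt+C_0t\rho(1+\rho)^2=dt+O(t^2/J).$$

**Slow legs.** Let $\tau_0$ be the time from the start of a slow leg to the first revealed point ahead of it on its site. The leg either meets a new cluster earlier or reaches that point. These alternatives have total weight at most

$$\int_0^{\tau_0}We^{-W\tau}d\tau+e^{-W\tau_0}=1 .$$

Passage through a revealed cluster involves no choice and no further factor. By induction on the number of slow legs, all continuations together have weight at most one.

There are four initial charged states, and an initial fast leg contributes at most $(1+\rho)^2$. The integral in (11) is thus at most $4(1+\rho)^2$. This proves (9).

Set $m_*=a-W$. Let $\beta\to\infty$ at fixed $L$, with $v=\epsilon-\mu$ and $\lambda$ small. Every ground state then has $Q=0$ whenever $|\mu|<m_*-\Delta$. Thus $E_\epsilon(Q)-\mu Q\ge E_\epsilon(0)$ throughout that interval, which proves (b).

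## 5 Rare regions and the onset of compressibility

The rare-region mechanism is that of Refs. [1,3]. Near and beyond the tip we do not know the state surrounding a rare region, so we need a version that is independent of it.

**Lemma 4.** *Let $-m<v_0\le0$ and $\theta>0$. For all sufficiently large even $\ell$, the following holds. If $|v_x-v_0|\le t/\ell$ on a cube $Y$ of side $\ell<L$, then adding an atom to any ground state $\psi$ of $H(v)$ with definite charge costs at most $m+v_0+\theta$.*

*Proof.* Close $Y$ into a torus. Let $H'$ be its Hamiltonian with constant potential $v_0$, and let $E'$ be its lowest neutral energy. Let $U$ be its unitary from Section 3, with $\gamma=a$.

Equation (6) at potential $0$ and equation (7) at potential $-m_\ell$ give, by convex combination,

$$U^\dagger H'U-E'\ge\tfrac a2(1+v_0/m_\ell)N_Y .$$

The coefficient is bounded away from zero for large $\ell$.

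Replacing the state of $\psi$ inside $Y$ by $U\Omega$ cannot lower the energy. Hence $\langle H'\rangle_\psi-E'\le Ct\ell^{d-1}$, and $\langle UN_YU^\dagger\rangle_\psi=O(\ell^{d-1})$. For fixed $n$, some cube $X$ of side $n$ in the middle half of $Y$ therefore has

$$\langle UN_XU^\dagger\rangle_\psi=O(n^d/\ell).\tag{12}$$

Let $\phi$ be the normalized lowest sine wave in a cube of side $k\ll n$ at the center of $X$. Put $O=U\sum_x\phi(x)\tilde c^\dagger_{x\uparrow}U^\dagger$. The cost of adding an atom is at most

$$\langle O^\dagger[H(v),O]\rangle_\psi\big/\langle O^\dagger O\rangle_\psi .$$

The difference $H(v)-H'$ consists of terms outside $Y$, hopping terms at its boundary, and potentials of size at most $t/\ell$. By (5), $O$ has tails decaying faster than any power. Hence $\|[H(v)-H',O]\|\le C_kt/\ell$.

The operator $U^\dagger O^\dagger OU$ is supported in $X$. By Lemma 1, $U^\dagger O^\dagger[H',O]U$ is within $C_kt/n$ of an operator supported in $X$, with norm bounded independently of $\ell$.

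Let $\ell\to\infty$ and then $n\to\infty$. By (12), both expectations approach their values in $U\Omega$. The denominator tends to one, and (7) bounds the limiting numerator by $m+v_0+Ct/k^2$. All errors are uniform in $\psi$, $L$ and the exterior potential. Choosing $k$ large completes the proof. ∎

*Proof of (c).* By symmetry assume $\mu\ge0$. Choose $v_0\le-\mu$ slightly above $\max(-\Delta-\mu,-m)$. A fixed cube satisfies the hypothesis of Lemma 4 with positive probability. Disjoint cubes are independent, so such a cube exists with probability tending to one. ∎

At $\mu=0$ this argument applies to both adding and removing an atom. Together with (a), it shows that the conventional charge gap $E_\epsilon(1)+E_\epsilon(-1)-2E_\epsilon(0)$ tends to $2m-2\Delta$ for $\Delta\le a-Kt$.

*Proof of (d).* The plateau follows from (a). Let $e(\delta)$ be the disorder average of $-|\Lambda|^{-1}\min\operatorname{spec}(\mathcal H-\delta Q)$. It is convex, nonnegative and zero at $\delta=0$. Its slope is the averaged excess density at $\mu=m_L-\Delta+\delta$. This density therefore lies between $e(\delta)/\delta$ and $e(2\delta)/\delta$.

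For the upper bound, (7) and $Q\le\sum_xD_x$ give

$$\mathcal H-\delta Q\ge\tfrac18\Big(\mathcal B-8\delta\sum_xD_x\Big).$$

For fixed holons and triplets, the right side is a compression of a free-fermion Hamiltonian. Its one-body operator is $\frac18(-t\nabla^2+w)-\delta$. Filling the negative levels gives $\limsup_Le(\delta)\le2\delta\,\mathcal N(8\delta)$, where $\mathcal N$ is the integrated density of states of $-t\nabla^2+w$. For independent $w_x$ uniform on $[0,2\Delta]$, the Lifshitz-tail theorem [15] states that $\ln|\ln\mathcal N(E)|/\ln E\to-d/2$ as $E\downarrow0$.

For the lower bound, pack $\Lambda$ with disjoint cubes of side $\ell=\lceil C(t/\delta)^{1/2}\rceil$. In every cube on which $w_x\le c\delta$ throughout, place one doublon in the lowest sine wave. The supports are disjoint, so the expectations of $\mathcal B$ add. For suitable $C$ and $c$, the upper bound in (7) shows that each doublon lowers $\mathcal H-\delta Q$ by at least $\delta/2$. For small $\delta$,

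$$\liminf_Le(\delta)\ge\frac{\delta}{2\ell^{d}}\Big(\frac{c\delta}{2\Delta}\Big)^{\ell^d}.$$

Both bounds have Lifshitz exponent $d/2$. Since $m_L\to m$ and the density is monotone in $\mu$, (d) follows. ∎

## 6 Conclusion

At strong coupling and for $\Delta\le3J/4-Kt$, box disorder moves each edge of the Kondo plateau inward by exactly $\Delta$. The linear law found in mean-field theory [12] thus holds in the full model, with the mean-field gap replaced by the exact gap $2m$. The lower bounds hold for every bounded potential, including correlated and quasiperiodic ones. Beyond the edge, the excess density behaves as $\exp(-\delta^{-d/2+o(1)})$, so its onset is slower than any power. Complete closure of the gap occurs between $m-Ct^2/J$ and $m$.

Two limitations remain. We have not proved that complete closure occurs exactly at $m$. We have also not evaluated $K$, so we do not claim that the theorem covers the value $J=8t$ used in Ref. [12].
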